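\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{\textbf{A time-local master equation of optimal accuracy for open
quantum systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately an open quantum system can be described by a
time-local master equation at all times. We evaluate the formally exact
generator of Yu and Heller on a sliding time window and bound the residual
term uniformly in time. The bound holds for any finite-dimensional system,
under arbitrary driving, in any Gaussian or non-Gaussian bath with
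absolutely integrable cumulants. A spin-boson model gives a lower bound of
the same form for every time-local equation. At coupling $\lambda$, the
optimal worst-case residual is of order $\lambda^{2p}/\ln^{p-1}(1/\lambda)$
for correlations decaying as $t^{-p}$, $p>1$. Its logarithm is of order
$-\lambda^{-2a/(1-a)}$ for correlations decaying as $e^{-t^{a}}$, $0<a<1$.
It vanishes at weak coupling if and only if the decay is exponential. We
also bound the error of the solutions, and give inverse-free and
finite-order generators that converge geometrically, uniformly in time.
\end{abstract}

\section{Introduction}

The state of an isolated quantum system determines its own rate of change.
For a system in contact with a bath this is no longer so, because the bath
keeps a record of the past. It is nevertheless common to describe the
reduced state $\rho_t$ by a time-local master equation,
\begin{equation}
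\frac{d}{dt}\rho_t\approx\K(t)\rho_t ,
\label{eq:local}
\end{equation}
whose generator $\K(t)$ does not depend on the initial state \cite{BP}. We
call the difference between the two sides, evaluated on the true dynamics,
the \emph{residual}.

The Born and Markov approximations give equations of this form at lowest
order in the coupling $\lambda$. Their errors have been bounded rigorously
\cite{Davies,ML,NR}, in some settings uniformly in time
\cite{Merkli,IM,PC}.

Formally exact time-local equations follow from ordered cumulants
\cite{Kubo,vK} or from the time-convolutionless (TCL) projection method
\cite{Shibata}. Yu and Heller \cite{YH} obtained one without assuming that
any map is invertible. Writing $\rho_t=(\mathbb I+\E_t)\rho_0$, they showed
that
\begin{equation}
\frac{d}{dt}\rho_t=\dot\E_t\sum_{n=0}^{N}(-\E_t)^n\rho_t
+\dot\E_t(-\E_t)^{N+1}\rho_0 .
\label{eq:YH}
\end{equation}
They argued that the last term can be dropped while $\E_t$ is small, and
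made no claim for long times. However weak the coupling, $\E_t$ ceases to be
small once the system relaxes. The difficulty is serious when bath
correlations decay algebraically, as they do for Ohmic baths at zero
temperature. High orders of the TCL expansion then grow with time
\cite{Lampert}, and resummations indicate that the exact generator becomes
singular \cite{Davidovic}.

The closest all-order result we know of is that of Agerskov and Nathan
\cite{AN}, who asked how accurate Eq.~(\ref{eq:local}) can be. For Gaussian
baths with exponentially decaying correlations they constructed a generator
with residual $e^{-c/\lambda}$. Their estimates use moments of the
correlation function, so they weaken for slower decay and do not apply when
the first moment diverges. Brandner \cite{Brandner} proved that autonomous
memory equations have faithful time-local descriptions if the kernel decays
exponentially, at a rate exceeding the frequencies of the system. Neither
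work gives a lower bound for general decay laws.

Here we answer the question of Ref.~\cite{AN} by upper and lower bounds of
the same form. The construction is to replace the initial time $0$ in the
generator of Eq.~(\ref{eq:YH}) by $t-T$, for a suitable window length $T$.
Section~2 bounds the resulting residual for general baths. Section~3 treats
the spin-boson model and uses it to prove the lower bounds.

\section{Theory}

\subsection{Derivations}

\subsubsection*{Series expansion and memory profile}

We set $\hbar=1$ and work in the interaction picture. The system has finite
dimension, on which no constant below depends, and an arbitrary
time-dependent Hamiltonian. The initial state is $\rho_0\otimes\rho_E$, and
the interaction is a finite sum
\begin{equation}
H_{SE}(t)=\sum_a S_a(t)\otimes E_a(t),\qquad \|S_a(t)\|\le1,
\end{equation}
piecewise continuous in $t$. We take $\Tr(\rho_EE_a(t))=0$, which can be
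arranged by moving the mean into the system Hamiltonian. The $E_a(t)$ are
either bounded operators, or bosonic fields in a Gaussian state with locally
bounded two-point functions. In both cases the Dyson series converges to the
unitary dynamics.\footnote{In the Gaussian case, represent the state as a
Fock vacuum. Each field is bounded by a constant times
$(\hat N+1)^{1/2}$, so on a bounded time interval the $n$th term of the
series has norm at most $c^n/\sqrt{n!}$.} Norms of superoperators are
diamond norms, and $\|\cdot\|_1$ is the trace norm.

Write $-i[H_{SE}(t),\cdot\,]=\sum_\alpha\mathsf S_\alpha(t)\otimes
\mathsf E_\alpha(t)$, where $\alpha=(a,\pm)$ and
\[
\mathsf S_{a+}X=-iS_aX,\quad \mathsf S_{a-}X=iXS_a,\quad
\mathsf E_{a+}Y=E_aY,\quad \mathsf E_{a-}Y=YE_a .
\]
Then $\|\mathsf S_\alpha(t)\|\le1$. A \emph{cluster} is a list
$c=(\alpha_1,t_1;\dots;\alpha_n,t_n)$ with $n\ge2$ and $t_1>\dots>t_n$. It
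starts at $c_-=t_n$ and ends at $c_+=t_1$. The cumulants $\kappa(c)$ are
defined by
\begin{equation}
\Tr\bigl[\mathsf E_{\alpha_1}(t_1)\cdots\mathsf E_{\alpha_n}(t_n)\rho_E\bigr]
=\sum_{\text{partitions into clusters}}\ \prod_c\kappa(c).
\label{eq:cum}
\end{equation}
Our one further assumption is that there is a bounded integrable function
$h\ge0$ such that, for all $t_1>t_n$,
\begin{equation}
\sum_{n\ge2}\ \sum_{\alpha_1,\dots,\alpha_n}\int|\kappa(c)|\,
dt_2\cdots dt_{n-1}\le h(t_1-t_n),
\label{eq:profile}
\end{equation}
the two end times being held fixed. We then say that the model has
\emph{memory profile} $h$, and put
\begin{equation}
\Theta(x)=\int_x^\infty h(y)\,dy,\qquad \Gamma=\Theta(0)>0 .
\end{equation}
The bath need not be stationary.

For a Gaussian bath only $n=2$ contributes. With
$C_{ab}(t,t')=\Tr(\rho_EE_a(t)E_b(t'))$, the condition reads
\begin{equation}
2\sum_{a,b}\bigl(|C_{ab}(t,t')|+|C_{ba}(t',t)|\bigr)\le h(t-t').
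\label{eq:gauss}
\end{equation}
For Hermitian $E_a$ in a stationary bath, the smallest such $h$ gives the
rate $\Gamma$ of Ref.~\cite{AN}. A non-Gaussian example is a free Fermi gas
coupled through $E=\lambda(a^\dagger a-\langle a^\dagger a\rangle)$. Its
cumulants are rings of two-point functions. If these are bounded by an even,
bounded, integrable function $k$ with $2\lambda\int k<1$, cutting each ring
at $c_\pm$ gives the profile $h=(\sum_{j\ge1}(2\lambda)^jk^{*j})^2$.

\subsubsection*{Reduced dynamics with insertions}

An \emph{insertion} is a superoperator on the system, of norm at most $1$,
attached to a time. Let $I$ be a finite list of insertions in $[r,t]$. We
define the map $\Lambda(t,r|I)$ as follows: attach the bath in the state
$\rho_E$ at time $r$, evolve jointly until $t$ while applying each insertion
at its time, and trace out the bath. Every step is a contraction, so
\begin{equation}
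\|\Lambda(t,r|I)\|\le1 ,
\label{eq:contr}
\end{equation}
however long the interval is. We omit $I$ when it is empty. Thus
$\rho_t=\Lambda(t,0)\rho_0$.

We identify a cluster with the list of insertions
$\mathsf S_{\alpha_j}(t_j)$. Let $\int w(dc)$ denote summation over $n$ and
the labels and integration over the times, with weight $\kappa(c)$. Let
$\int w_t(dc)$ be the same with $c_+=t$ held fixed. Substituting
Eq.~(\ref{eq:cum}) into the Dyson series gives
\begin{equation}
\Lambda(t,r|I)=\sum_{k\ge0}\frac1{k!}\int_{c_i\subset[r,t]}
w(dc_1)\cdots w(dc_k)\;\mathcal T[I,c_1,\dots,c_k],
\label{eq:expansion}
\end{equation}
where $\mathcal T$ is the time-ordered product of all the insertions. By
Eq.~(\ref{eq:profile}) the sum of the norms is at most $e^{\Gamma(t-r)}$,
which justifies all rearrangements below. Define also
\begin{equation}
\J(t,r|I)=\int_{c_-\ge r}w_t(dc)\,\Lambda(t,r|I,c).
\label{eq:J}
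\end{equation}
Differentiating Eq.~(\ref{eq:expansion}) shows that
$\J(t,r)=\partial_t\Lambda(t,r)$. This map is the partial trace of a
commutator with $H_{SE}(t)$, so its values are traceless.
Equation~(\ref{eq:contr}) gives
\begin{equation}
\|\J(t,r|I)\|\le\Gamma,\qquad \|\Lambda(t,r)-\mathbb I\|\le\Gamma(t-r).
\label{eq:Jbound}
\end{equation}

Expansions in clusters are standard \cite{Kubo,vK,DK}, and bounds like
Eq.~(\ref{eq:contr}) are used for Gaussian baths in Refs.~\cite{ML,NR,AN}.
Maps restarted at intermediate times appear in the transfer-tensor formalism
\cite{PM}. The new step is the closed inequality derived next.

\subsubsection*{The defect}

Fix $0\le s\le t$, put $\ell=t-s$, and suppose for now that $\Lambda(t,s)$
is invertible. The generator
\[
\K=\J(t,s)\Lambda(t,s)^{-1}
\]
is exact at time $t$ for the evolution started at $s$. Its defect on any
other history is
\begin{equation}
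\D(r|I)=\J(t,r|I)-\K\,\Lambda(t,r|I).
\end{equation}
In particular $\D(s)=0$ and $\D(t)=-\K$. For $0\le x\le\ell$ let
\begin{equation}
q(x)=\sup\bigl\{\|\D(r|I)\|:\ 0\le r\le t-x,\ I\subset[r,t-x]\bigr\}.
\label{eq:q}
\end{equation}
This is the largest defect among histories left undisturbed for the last $x$
units of time. It is nonincreasing in $x$ and at most $\Gamma+\|\K\|$. The
residual of the true dynamics is $\D(0)\rho_0$, and $\|\D(0)\|\le q(\ell)$.
Below, $u=t-x$ and $(\Theta*q)(x)=\int_0^x\Theta(x-y)q(y)\,dy$.

\subsubsection*{Moving the starting time}

The difference $\Lambda(t,s)-\Lambda(t,u)$ collects the terms of
Eq.~(\ref{eq:expansion}) whose earliest cluster $c$ starts in $[s,u)$. The
other clusters range freely over $[c_-,t]$, so
\[
\Lambda(t,s)-\Lambda(t,u)=\int_{s\le c_-<u,\ c_+<t}w(dc)\,\Lambda(t,c_-|c).
\]
In $\J$, the earliest cluster may also be the one that ends at $t$. Hence
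\begin{align*}
\J(t,s)-\J(t,u)={}&\int_{s\le c_-<u,\ c_+<t}w(dc)\,\J(t,c_-|c)\\
&+\int_{s\le c_-<u}w_t(dc)\,\Lambda(t,c_-|c).
\end{align*}
Subtract $\K$ times the first identity from the second and use $\D(s)=0$:
\begin{equation}
-\D(u)=\int_{s\le c_-<u,\ c_+<t}w(dc)\,\D(c_-|c)
+\int_{s\le c_-<u}w_t(dc)\,\Lambda(t,c_-|c).
\end{equation}
The last term has norm at most $\Theta(x)$. In the first, a cluster with
$c_+=t-y$ has $\|\D(c_-|c)\|\le q(y)$. The absolute weight of such clusters,
per unit $y$, is at most $\Theta(x-y)$ if $y<x$ and at most $\Gamma$ if
$y\ge x$. Therefore
\begin{equation}
\|\D(t-x)\|\le\Theta(x)+(\Theta*q)(x)+\Gamma\int_x^\ell q(y)\,dy .
\label{eq:first}
\end{equation}

\subsubsection*{Cutting off the past}

Now let $0\le r\le u$ and $I\subset[r,u]$. Let $\chi$ be the set of clusters
in $[r,t]$ with $c_-<u<c_+$. Those ending at $t-y$ have absolute weight at
most $\Theta(x-y)$ per unit $y$. The total absolute weight of $\chi$ is thus
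at most
\[
m=\int_0^\ell\Theta(y)\,dy .
\]
If the clusters in $\chi$ are omitted from Eq.~(\ref{eq:expansion}), the sum
factorizes at $u$. Omitting them means replacing $w$ by
$w-w\mathbf 1_\chi$. The binomial theorem then gives
\begin{equation}
\Lambda(t,u)\Lambda(u,r|I)=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{\chi^j}
w(dc_1)\cdots w(dc_j)\,\Lambda(t,r|I,c_1,\dots,c_j).
\label{eq:cut}
\end{equation}
The same identity holds if a cluster $c$ ending at $t$ is added to the
insertions. On the left, its insertions are shared between the two factors
according to their times.

Integrate this extended identity against $w_t(dc)$. On the right, $\Lambda$
becomes $\J$. On the left, the clusters with $c_-\ge u$ give
$\J(t,u)\Lambda(u,r|I)$. Those with $c_-<u$ give a term $\mathcal R$ with
$\|\mathcal R\|\le\Theta(x)$, since both factors obey Eq.~(\ref{eq:contr}).
Subtracting $\K$ times Eq.~(\ref{eq:cut}) and isolating $j=0$, we obtain
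\begin{align}
\D(r|I)={}&\D(u)\Lambda(u,r|I)+\mathcal R\nonumber\\
&-\sum_{j\ge1}\frac{(-1)^j}{j!}\int_{\chi^j}w(dc_1)\cdots w(dc_j)\,
\D(r|I,c_1,\dots,c_j).
\end{align}
If the last of $c_1,\dots,c_j$ to end does so at $t-y$, the integrand has
norm at most $q(y)$. There are $j$ choices for that cluster, so the $j$th
term is bounded by $(\Theta*q)(x)\,m^{j-1}/(j-1)!$. Summing over $j$ and
taking the supremum over $r$ and $I$ gives
\begin{equation}
q(x)\le\|\D(t-x)\|+\Theta(x)+e^{m}(\Theta*q)(x).
\label{eq:second}
\end{equation}
Together with Eq.~(\ref{eq:first}), this is a closed inequality:
\begin{equation}
q(x)\le2\Theta(x)+(1+e^{m})(\Theta*q)(x)+\Gamma\int_x^\ell q(y)\,dy .
\label{eq:closed}
\end{equation}
It involves only the window length $\ell$. The length of the history before
the window has dropped out.

\subsubsection*{Equation of motion}

Let $T>0$ and $\mu\ge0$ satisfy
\begin{equation}
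\int_0^T\Theta(x)e^{\mu x}\,dx\le\frac1{10},\qquad\text{and either }
\mu\ge2\Gamma\text{ or }\Gamma T\le\tfrac12 ,
\label{eq:cond}
\end{equation}
and let $\ell\le T$. Then $m\le1/10$. Multiply Eq.~(\ref{eq:closed}) by
$e^{\mu x}$ and integrate over $[0,\ell]$. For the last term use
\[
\Gamma\int_0^ye^{\mu x}dx\le\Gamma\min(1/\mu,y)\,e^{\mu y}
\le\tfrac12e^{\mu y}.
\]
The finite number $W=\int_0^\ell q(x)e^{\mu x}dx$ therefore satisfies
\begin{equation}
W\le\frac15+\frac{1+e^{1/10}}{10}\,W+\frac12W,
\qquad\text{so}\qquad W\le0.7 .
\label{eq:W}
\end{equation}
Equation~(\ref{eq:first}) at $x=0$ now gives
$\|\K\|\le\Gamma(1+W)\le2\Gamma$.

This bound removes the assumption of invertibility. Fix $s$, and suppose
that $\Lambda(t,s)$ first becomes singular at some $t_*\le s+T$. On
$[s,t_*)$ we have $\partial_t\Lambda=\K\Lambda$ with $\|\K\|\le2\Gamma$.
Hence $\|\Lambda^{-1}\|\le e^{2\Gamma T}$ there, and by continuity
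$\Lambda(t_*,s)$ is invertible, a contradiction.

Finally take $\ell=T$ and put
\begin{equation}
\varepsilon_T=2\max_{0\le x\le T}\Theta(x)\,e^{-\mu(T-x)} .
\label{eq:epsT}
\end{equation}
Then $\Theta(T-y)\le\frac12\varepsilon_Te^{\mu y}$ for $0\le y\le T$. Since
$\D(t-T)=0$, Eq.~(\ref{eq:second}) gives
$q(T)\le\frac12\varepsilon_T(1+e^{1/10}W)\le\varepsilon_T$. We have proved
the following.

\begin{theorem}\label{thm:window}
Assume Eqs.~(\ref{eq:profile}) and (\ref{eq:cond}). Then $\Lambda(t,s)$ is
invertible whenever $0\le t-s\le T$. The generator
\begin{equation}
\K_T(t)=\J(t,s)\Lambda(t,s)^{-1},\qquad s=\max(0,t-T),
\label{eq:KT}
\end{equation}
satisfies $\|\K_T(t)\|\le2\Gamma$, and the exact reduced state obeys
\begin{equation}
\frac{d}{dt}\rho_t=\K_T(t)\rho_t+\mathcal R_T(t)\rho_0,\qquad
\|\mathcal R_T(t)\|\le\varepsilon_T
\end{equation}
for all $t\ge0$, with $\mathcal R_T(t)=0$ for $t\le T$.
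\end{theorem}

Because Eq.~(\ref{eq:q}) allows insertions, the same bound holds after any
quantum operations performed on the system before time $t-T$.

For an undriven system in a stationary bath, $\K_T(t)$ is constant in the
Schr\"odinger picture for $t\ge T$, and equals the exact TCL generator at
time $T$. Freezing the generator in this way is an established numerical
practice \cite{SM,CG}. Theorem~\ref{thm:window} supplies an error bound for
it and shows how to choose $T$.

\subsection{Optimal accuracy}

\subsubsection*{Choice of the window}

The accuracy is governed by the amount by which the tail of the memory
exceeds an exponential of rate $\nu$:
\begin{equation}
\delta(\nu)=\sup_{x\ge1/\nu}\bigl[\Theta(x)-\nu e^{-\nu x}\bigr]\ \ge0 .
\label{eq:delta}
\end{equation}
Take $\nu=100\Gamma$, $\mu=2\Gamma$ and $\delta=\delta(\nu)$. For all
$x\ge0$,
\[
\Theta(x)\le\Theta_1(x)+\delta,\qquad
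\Theta_1(x)=\min(\Gamma,\nu e^{-\nu x}).
\]
With $b=100^{1/50}<1.0965$, direct calculation gives
\[
\max_x\Theta_1(x)e^{2\Gamma x}=b\Gamma,\qquad
\int_0^\infty\Theta_1(x)e^{2\Gamma x}dx=\frac{b-1}{2}+\frac{b}{98}<0.06 .
\]
If $0<\delta<2\Gamma/25$, choose
\begin{equation}
T=\frac1{2\Gamma}\ln\frac{2\Gamma}{25\,\delta}.
\label{eq:Topt}
\end{equation}
The constant $\delta$ contributes at most
$\delta e^{2\Gamma T}/2\Gamma=0.04$ to the integral in Eq.~(\ref{eq:cond}),
so that condition holds. Moreover,
$\varepsilon_T\le2b\Gamma e^{-2\Gamma T}+2\delta\le30\,\delta$.

If $\delta=0$, Eq.~(\ref{eq:cond}) holds for every $T$, so we may take
$T=\infty$ and the equation is exact. If $\delta\ge2\Gamma/25$, we take
$T=0$, that is $\K_T=0$. The residual is then at most $\Gamma\le30\,\delta$
by Eq.~(\ref{eq:Jbound}).

\subsubsection*{Main result}

For any locally integrable family of superoperators $\K(t)$, define
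\begin{equation}
\res(\K)=\operatorname*{ess\,sup}_{t\ge0}\ \sup_{\rho_0}
\Bigl\|\frac{d}{dt}\rho_t-\K(t)\rho_t\Bigr\|_1 .
\end{equation}
Local integrability is the usual condition under which Eq.~(\ref{eq:local})
determines its solutions. Let $\varepsilon_*(h)$ be the supremum of
$\inf_\K\res(\K)$ over all models with profile $h$. This is the best
accuracy that can be guaranteed from the profile, even if the generator is
tailored to the model.

\begin{theorem}\label{thm:main}
\textup{(i)} For every profile $h$ there is a window $T\in[0,\infty]$ such
that, for every model with that profile, $\|\K_T(t)\|\le2\Gamma$ and
$\res(\K_T)\le30\,\delta(100\Gamma)$.

\textup{(ii)} Let $h$ be continuous and nonincreasing. Let $\tau$ maximize
$xh(x)$, put $\gamma=\tau h(\tau)$, and suppose $\gamma\tau\le1$. Then
\begin{equation}
\tfrac16\min\{\gamma,\ \delta(\gamma/100)\}\ \le\ \varepsilon_*(h)\ \le\
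30\,\delta(100\Gamma).
\label{eq:main}
\end{equation}
\end{theorem}

Part (i), and with it the upper bound, was proved above. The lower bound is
proved in Section~3.3. When $h=\lambda^2h_0$ with $h_0$ fixed, both $\gamma$
and $\Gamma$ are proportional to $\lambda^2$, and $\gamma\tau\le1$ for small
$\lambda$. The two sides of Eq.~(\ref{eq:main}) are then values of the same
function, at arguments that differ by a fixed factor. Appendix~A evaluates
them, with the following outcome. We write $A\asymp B$ when $A/B$ is bounded
above and below by positive constants.

\begin{corollary}\label{cor:rates}
Let $h=\lambda^2h_0$, with $h_0\not\equiv0$ continuous, nonincreasing and
integrable, and let $\lambda\to0$.
\begin{enumerate}
\item[(a)] If $h_0(x)\asymp x^{-p}$ at large $x$, with $p>1$, then
$\varepsilon_*\asymp\lambda^{2p}/\ln^{p-1}(1/\lambda)$.
\item[(b)] If $\ln h_0(x)\sim-x^a$ with $0<a<1$, then
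$\ln(1/\varepsilon_*)\asymp\lambda^{-2a/(1-a)}$.
\item[(c)] If $h_0(x)=O(e^{-kx})$ for some $k>0$, then $\varepsilon_*=0$ for
all small $\lambda$. Otherwise $\varepsilon_*>0$ for all small $\lambda$.
\end{enumerate}
\end{corollary}

The table compares these rates with the Gaussian bounds of Ref.~\cite{AN}.
At order $k$, the ``simple bound'' of that work uses $2k-1$ moments of $h$.
We obtained the two middle entries of its column by inserting the moments of
$h_0$ and optimizing over the integer $k$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
decay of $h_0$ & Ref.~\cite{AN} & this work\\
\hline
$e^{-x}$ & $\exp(-c/\lambda)$ & $0$\\
$e^{-x^a}$, $0<a<1$ & $\exp(-c\lambda^{-2a/(1+a)})$
  & $\exp(-c\lambda^{-2a/(1-a)})$\\
$x^{-p}$, $p>2$ & $\lambda^{2k+2}$ with $k<p/2$
  & $\lambda^{2p}/\ln^{p-1}(1/\lambda)$\\
$x^{-p}$, $1<p\le2$ & not covered & $\lambda^{2p}/\ln^{p-1}(1/\lambda)$\\
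\hline
\end{tabular}
\end{center}

\subsubsection*{Error of the solutions}

A small residual implies a small error only if the approximate equation is
stable. This is not automatic, since $\K_T$ need not have Lindblad form.
Stability is proved in Appendix~B, and it also covers approximations to
$\K_T$.

\begin{theorem}\label{thm:sol}
Under the hypotheses of Theorem~\ref{thm:window}, let $\tilde\K(t)$ be a
measurable generator with traceless values and
$\|\tilde\K(t)-\K_T(t)\|\le\zeta$. Put $\varepsilon=\varepsilon_T+\zeta$,
and let $\tilde\rho_t$ solve
$\frac{d}{dt}\tilde\rho_t=\tilde\K(t)\tilde\rho_t$ with
$\tilde\rho_0=\rho_0$. Then
\begin{equation}
\|\rho_t-\tilde\rho_t\|_1\le e^{4\varepsilon t}-1 .
\label{eq:sol1}
\end{equation}
Suppose in addition that the true dynamics relaxes within a time
$L\le1/(20\varepsilon)$, in the sense that
\begin{equation}
\frac1L\int_0^L\sup_{s\ge0}\|\Lambda(s+x,s)\|_0\,dx\le\frac18 ,
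\label{eq:mix}
\end{equation}
where $\|\cdot\|_0$ is the norm induced by the trace norm on traceless
operators. Then $\|\rho_t-\tilde\rho_t\|_1\le\varepsilon L$ for all $t\ge0$.
\end{theorem}

\subsection{Inverse-free and finite-order equations of motion}

A shorter window gives explicit generators. Suppose that $\ln\Theta$ is
convex, as it is for $h_0=(1+x)^{-p}$ and for $h_0=e^{-x^a}$ with
$0<a\le1$. Take
\[
T=\frac1{10\Gamma},\qquad \mu=\frac1T\ln\frac{\Gamma}{\Theta(T)} .
\]
Convexity gives $\Theta(x)e^{\mu x}\le\Gamma$ on $[0,T]$. Hence
Eq.~(\ref{eq:cond}) holds and $\varepsilon_T=2\Theta(T)$.

With $s=\max(0,t-T)$, let $\E=\Lambda(t,s)-\mathbb I$ and
\begin{equation}
\K_T^{(N)}(t)=\J(t,s)\sum_{n=0}^N(-\E)^n .
\end{equation}
This is the generator of Eq.~(\ref{eq:YH}) with the initial time replaced by
$s$. We have $\K_T-\K_T^{(N)}=\K_T(-\E)^{N+1}$, and $\|\E\|\le1/10$ by
Eq.~(\ref{eq:Jbound}). Therefore
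\begin{equation}
\res\bigl(\K_T^{(N)}\bigr)\le2\,\Theta\Bigl(\frac1{10\Gamma}\Bigr)
+2\Gamma\cdot10^{-N-1}.
\label{eq:invfree}
\end{equation}

One can also truncate in the coupling. Multiply $w$ and $w_t$ by a complex
number $z$ in Eqs.~(\ref{eq:expansion}) and (\ref{eq:J}). For $|z|\le5$,
termwise estimates give $\|\Lambda_z-\mathbb I\|\le e^{1/2}-1$ and
$\|\J_z\|\le5\Gamma e^{1/2}$. So $\J_z\Lambda_z^{-1}=\sum_{n\ge1}z^n\K_{T,n}$
is analytic on this disc and bounded by $24\Gamma$. Cauchy's estimate gives
$\|\K_{T,n}\|\le24\Gamma\cdot5^{-n}$, and hence
\begin{equation}
\res\Bigl(\sum_{n=1}^M\K_{T,n}\Bigr)\le2\,\Theta\Bigl(\frac1{10\Gamma}\Bigr)
+6\Gamma\cdot5^{-M}.
\label{eq:finite}
\end{equation}
For a Gaussian bath, $\K_{T,n}$ is the usual TCL term of order
$\lambda^{2n}$, with all time integrals starting at $s$. The window thus
removes the growth in time found in Ref.~\cite{Lampert}. For power-law decay
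the first term in Eqs.~(\ref{eq:invfree}) and (\ref{eq:finite}) is
$O(\lambda^{2p})$, which is optimal up to a power of $\ln(1/\lambda)$.
Theorem~\ref{thm:sol} applies to both truncations.

The longer window of Eq.~(\ref{eq:Topt}) can also be handled without taking
an inverse. Divide it into steps $s=t_0<t_1<\dots$ of length at most
$1/(5\Gamma)$, and set
\[
Y_0=\mathbb I,\qquad \E_j=\Lambda(t_{j+1},s)Y_j-\mathbb I,\qquad
Y_{j+1}=Y_j\sum_{n\ge0}(-\E_j)^n .
\]
By induction $Y_j=\Lambda(t_j,s)^{-1}$, because the bound
$\|\K\|\le2\Gamma$ gives $\|\E_j\|\le e^{2/5}-1<1/2$.

\section{Example: Spin-boson model}

\subsection{Problem description}

Consider a two-level system with states $|e\rangle,|g\rangle$ and transition
frequency $\omega_0$, coupled to bosonic modes by
\begin{equation}
H_{SE}(t)=\sum_k\bigl(g_k(t)\,\sigma_+b_k
+g_k(t)^*\,\sigma_-b_k^\dagger\bigr),\qquad
\sigma_+=|e\rangle\langle g| .
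\label{eq:sb}
\end{equation}
The model of Ref.~\cite{YH} has $g_k(t)=g_ke^{-i(\omega_k-\omega_0)t}$ and
thermal occupations $\bar N_k$. By Eq.~(\ref{eq:gauss}), it has the profile
\begin{equation}
h(x)=4\Bigl|\sum_k|g_k|^2(\bar N_k+1)e^{-i\omega_kx}\Bigr|
+4\Bigl|\sum_k|g_k|^2\bar N_ke^{-i\omega_kx}\Bigr| .
\end{equation}

\subsection{Equation of motion}

Take the continuum limit with spectral density
$\lambda^2\omega^se^{-\omega}/s!$, in units of the cutoff frequency. In this
subsection $s>0$ denotes the spectral exponent. At zero temperature,
$h(x)=4\lambda^2(1+x^2)^{-(s+1)/2}$. Corollary~\ref{cor:rates}(a) and
Eq.~(\ref{eq:Topt}) give
\begin{equation}
\res(\K_T)=O\Bigl(\frac{\lambda^{2s+2}}{\ln^s(1/\lambda)}\Bigr),\qquad
T\asymp\lambda^{-2}\ln(1/\lambda).
\label{eq:ohmic}
\end{equation}
This covers sub-Ohmic, Ohmic and super-Ohmic baths. It remains true with
arbitrary driving, and also for the coupling
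$\sigma_x\sum_kg_k(b_k+b_k^\dagger)$, which has the same profile. At
positive temperature and $s>1$, expanding
$\bar N=\sum_{j\ge1}e^{-j\beta\omega}$ gives $h=O(\lambda^2(1+x)^{-s})$, so
Eq.~(\ref{eq:ohmic}) holds with $s$ replaced by $s-1$.

Lampert et al.~\cite{Lampert} argued from the growth of individual TCL terms
that the precision of the long-time generator is limited to about
$\lambda^{2s+2}$ at zero temperature. Equation~(\ref{eq:ohmic}) shows that a
residual of this order is attained, with a logarithmic gain.

\subsection{Reduced dynamics and lower bounds}

\subsubsection*{Vacuum bath}

Let the bath start in the vacuum, and write
$f(t,t')=\sum_kg_k(t)g_k(t')^*$. The model has profile $h$ whenever
$4|f(t,t')|\le h(t-t')$. The state $|e,0\rangle$ evolves into
$G|e,0\rangle-i\sum_k\beta_k|g,1_k\rangle$, where
\begin{equation}
\dot G=-\sum_kg_k\beta_k,\qquad \dot\beta_k=g_k^*G ,
\label{eq:amp}
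\end{equation}
and $|g,0\rangle$ is stationary. In our examples $G$ is real, so
$\Lambda(t,0)\sigma_x=G(t)\sigma_x$. It is well known that the exact
generator diverges at a zero of $G$ \cite{BP,VB}. The slope at the zero
limits every approximate generator as well.

\begin{lemma}\label{lem:zero}
If $G(t_0)=0$ and $|\dot G|\ge v$ almost everywhere on an interval ending at
$t_0$, then $\res(\K)\ge v$ for every locally integrable $\K$.
\end{lemma}

\begin{proof}
Suppose $\res(\K)=v'<v$. Subtracting the residuals of the initial states
$(\mathbb I\pm\sigma_x)/2$ gives
$\|\dot G\sigma_x-G\,\K\sigma_x\|_1\le2v'$. Since $\|\sigma_x\|_1=2$, this
implies $|G|\,\|\K\|\ge v-v'$ almost everywhere on the interval. But
$|G(t)|\le\Gamma|t-t_0|$, so $\|\K\|$ is not integrable near $t_0$.
\end{proof}

\subsubsection*{Modulated couplings: proof of the lower bound in
Theorem~\ref{thm:main}}

The idea is to store a small amplitude in the bath through the tail of the
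memory. We then let $G$ decay exponentially, and finally return the stored
amplitude, which drives $G$ through zero.

Let $\nu=\gamma/100$. We may assume $\delta(\nu)>0$, so the supremum in
Eq.~(\ref{eq:delta}) is attained at some $x\ge100/\gamma$. Put
$\theta=\min\{\gamma,\Theta(x)\}$. Then
\begin{equation}
\theta\ge\min\{\gamma,\delta(\nu)\},\qquad \theta\ge\nu e^{-\nu x}.
\label{eq:theta}
\end{equation}
Define
\[
g=\tfrac12\sqrt{h(\tau)},\qquad \varphi=g\tau,\qquad
n=\lceil\varphi^{-2}\rceil,\qquad N=\lfloor x/\tau\rfloor,\qquad X=N\tau .
\]
Since $\varphi^2=\gamma\tau/4\le1/4$, we have
\begin{equation}
1\le n\varphi^2\le\frac54,\qquad \frac4\gamma\le n\tau\le\frac5\gamma,\qquad
(N-n)\tau\ge x-\frac6\gamma>0 .
\label{eq:n}
\end{equation}

We use $N$ modes, and shift the time axis so that the evolution starts at a
time $-L$ chosen below. The only nonzero couplings are these:
\begin{enumerate}
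\item[(1)] For $-L\le t<0$, each of the last $n$ modes has
$g_k(t)=\phi(t)/\sqrt n$, where $\phi(t)=\sqrt n\,h(X+|t|)/(4g)$.
\item[(2)] For $(k-1)\tau\le t<k\tau$, mode $k$ has $g_k(t)=g$
$(k=1,\dots,N)$.
\end{enumerate}

We first check that this model has profile $h$. If $0\le t'<t$, then $f$
vanishes unless both times lie in the same slot, and in that case
$4f=h(\tau)\le h(t-t')$. If $t'<0\le t<X$, then
$4f\le h(X+|t'|)\le h(t-t')$. If $t'<t<0$, then
\[
4f=\frac{n}{h(\tau)}\,h(X+|t|)\,h(X+|t'|)
\le\frac{n\,h(X)}{h(\tau)}\,h(t-t')\le h(t-t').
\]
The last step uses $Xh(X)\le\tau h(\tau)$ and $X\ge n\tau$.

In stage (1) the system is coupled to one collective mode.
Equation~(\ref{eq:amp}) describes a rotation by the angle
\[
\vartheta=\int_{-L}^0\phi(t)\,dt
=\frac{\sqrt n\,\varphi}{\gamma}\bigl[\Theta(X)-\Theta(X+L)\bigr].
\]
Since $\sqrt n\,\varphi\ge1$ and $\Theta(X)\ge\theta$, we can choose $L$ so
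that $\vartheta=0.9\,\theta/\gamma$. Then $G(0)=\cos\vartheta>0$, and each
of the last $n$ modes holds the amplitude $\sin\vartheta/\sqrt n$.

Each of the first $N-n$ slots involves an empty mode, and multiplies $G$ by
$\cos\varphi\le e^{-\gamma\tau/8}$. By Eq.~(\ref{eq:n}),
\begin{equation}
0<G\bigl((N-n)\tau\bigr)\le e^{3/4-\gamma x/8}.
\label{eq:Gsmall}
\end{equation}
In the last $n$ slots, the amplitude of the active mode can only grow while
$G>0$. Thus, as long as $G>0$,
\begin{equation}
-\dot G\ge\frac{g\sin\vartheta}{\sqrt n}
=\frac{\gamma\sin\vartheta}{4\sqrt n\,\varphi}
\ge\frac{\sin0.9}{2\sqrt5}\,\theta>\frac\theta6 .
\label{eq:slope}
\end{equation}
These slots last at least $4/\gamma$. If $G$ stayed positive throughout, it
would decrease by at least $2\theta/(3\gamma)$, which by
Eq.~(\ref{eq:theta}) is at least $e^{-\gamma x/100}/150$. For
$\gamma x\ge100$ this exceeds the bound in Eq.~(\ref{eq:Gsmall}), because
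$150\,e^{3/4}<e^{11.5}$. Hence $G$ reaches zero. Lemma~\ref{lem:zero} and
Eq.~(\ref{eq:slope}) give $\res(\K)\ge\theta/6$ for every locally integrable
$\K$. With Eq.~(\ref{eq:theta}), this proves the lower bound. \qed

\subsubsection*{Constant couplings}

Almost the same obstruction occurs without modulation. Let
$f(t,t')=f(|t-t'|)$, where $f$ is positive, continuous, decreasing, convex
and integrable. By P\'olya's criterion \cite{Feller}, such a function is the
Fourier transform of a nonnegative spectral density. As in the usual
Lorentzian model, this density is symmetric about $\omega_0$ and extends
over the whole real line. Equation~(\ref{eq:amp}) becomes
\[
\dot G(t)=-\int_0^tf(t-t')\,G(t')\,dt' .
\]
Let $\gamma_0=\int_0^\infty f$, and assume
$\int_0^{1/\gamma_0}f\ge\gamma_0/2$, which holds at weak coupling.

Up to its first zero, $G$ is decreasing and $G(t)\ge1-\gamma_0t$. For
$t\ge1/\gamma_0$ in this range, it follows that
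\begin{equation}
-\dot G(t)\ge\frac{\gamma_0}2\,G(t)\qquad\text{and}\qquad
-\dot G(t)\ge f(t)\int_0^{1/\gamma_0}G\ge\frac{f(t)}{2\gamma_0}.
\label{eq:two}
\end{equation}
Suppose $G>0$ on $[0,X]$ with $X\ge2/\gamma_0$. The first inequality gives
$G(X-1/\gamma_0)\le e^{1-\gamma_0X/2}$, and the second gives
$G(X-1/\gamma_0)>f(X)/(2\gamma_0^2)$. These are incompatible if
\begin{equation}
f(X)\ge6\gamma_0^2\,e^{-\gamma_0X/2}.
\label{eq:X}
\end{equation}
Under this condition $G$ has a first zero in $[1/\gamma_0,X]$. Since
$\dot G$ is continuous, Lemma~\ref{lem:zero} and Eq.~(\ref{eq:two}) give
$\res(\K)\ge f(X)/(2\gamma_0)$ for every locally integrable $\K$.

For $f=\lambda^2(1+x)^{-p}$ and small $\lambda$, Eq.~(\ref{eq:X}) holds with
$X=4p\gamma_0^{-1}\ln(1/\lambda)$, so
\begin{equation}
\res(\K)\ge c\,\lambda^{2p}/\ln^{p}(1/\lambda).
\end{equation}
This is within one logarithm of the upper bound. By
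Theorem~\ref{thm:window} and Eq.~(\ref{eq:Topt}), the first singular time is
of exact order $\lambda^{-2}\ln(1/\lambda)$. This is the time scale of the
crossover from exponential to algebraic decay discussed in
Ref.~\cite{Davidovic}. For $f=\lambda^2e^{-x^a}$, the choice
$X=(4/\gamma_0)^{1/(1-a)}$ gives
$\res(\K)\ge\exp(-C\lambda^{-2a/(1-a)})$. Thus the rate in
Corollary~\ref{cor:rates}(b) is already attained by a time-independent
Hamiltonian.

\section{Conclusions}

Evaluated on a sliding window, the generator of Yu and Heller gives a
time-local master equation with a controlled residual at all times. The
residual is set by the part of the bath memory that outlasts exponential
relaxation. For monotone memory profiles, no time-local equation has a
better worst-case residual, up to constant factors in the residual and in
the argument of $\delta$. This fixes the optimal order for power-law memory
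and the optimal exponent for stretched-exponential memory. It also shows
that exponential decay is exactly what is needed to guarantee an exact
regular time-local equation at weak coupling.

The results have limits. The memory must be absolutely integrable, and the
upper bound is informative only when $\delta(100\Gamma)\ll\Gamma$. The
numerical constants are not optimized. The lower bound concerns the worst
model with a given profile, and a particular model may do better. Finally,
the solutions of our equation are positive only up to the errors in
Theorem~\ref{thm:sol}. We have not determined the optimal accuracy among
equations of Lindblad form.

\subsection*{Appendix A}

We prove Corollary~\ref{cor:rates}. Let $\Theta_0(x)=\int_x^\infty h_0$.
Both arguments of $\delta$ in Eq.~(\ref{eq:main}) have the form
$\nu=b\lambda^2$ with $b>0$ fixed, and
\[
\delta(\nu)=\lambda^2\sup_{x\ge1/\nu}B(x),\qquad
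B(x)=\Theta_0(x)-be^{-\nu x}.
\]
Since $\delta(\nu)\le\lambda^2\Theta_0(1/\nu)=o(\lambda^2)$, the minimum in
Eq.~(\ref{eq:main}) equals $\delta(\gamma/100)$ for small $\lambda$. It
suffices to estimate $\delta(\nu)$ for each fixed $b$.

\subsubsection*{Power-law decay}

Here $\Theta_0(x)\asymp x^{1-p}$. Put $x_\nu=(p-1)\nu^{-1}\ln(1/\nu)$. On
$[1/\nu,x_\nu/2]$ we have $\Theta_0=O(\nu^{p-1})$ and
$e^{-\nu x}\ge\nu^{(p-1)/2}$, so $B<0$ there for small $\nu$. At $x=2x_\nu$,
$e^{-\nu x}=\nu^{2(p-1)}$ is negligible compared with $\Theta_0$. Hence, for
small $\nu$,
\begin{equation}
\tfrac12\lambda^2\Theta_0(2x_\nu)\le\delta(\nu)\le
\lambda^2\Theta_0(x_\nu/2).
\label{eq:sandwich}
\end{equation}
Both sides are of order $\lambda^{2p}/\ln^{p-1}(1/\lambda)$, which proves
(a).

\subsubsection*{Stretched-exponential decay}

Here $\ln\Theta_0(x)\sim-x^a$. Put $x_\nu=\nu^{-1/(1-a)}$. On
$[1/\nu,x_\nu/2]$ we have $x^a\ge2^{1-a}\nu x$ and $x\to\infty$ uniformly,
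so $B<0$ there for small $\nu$. At $x=2x_\nu$ we have $\nu x=2^{1-a}x^a$, so
the exponential is negligible. Equation~(\ref{eq:sandwich}) holds again, and
$\ln(1/\delta)\asymp x_\nu^a\asymp\lambda^{-2a/(1-a)}$. This proves (b).

\subsubsection*{Exponential decay}

If $\Theta_0(x)\le Ae^{-kx}$, then $B(x)\le0$ for all $x\ge1/\nu$ as soon as
$\nu<k$ and $Ae^{1-k/\nu}\le b$. So $\delta(\nu)=0$ for small $\lambda$.
Conversely, if $\delta(\nu)=0$ for some $\nu$, then $\Theta_0$ decays
exponentially. So does $h_0$, because $h_0(x+1)\le\Theta_0(x)$. This proves
(c).

\subsection*{Appendix B}

We prove Theorem~\ref{thm:sol}. The method is to compare the propagator
$\Phi(t,s)$ of $\tilde\K$ with the contraction $\Lambda(t,s)$.

\subsubsection*{A uniform bound on the defect}

Let $q_t$ be the function (\ref{eq:q}) for the window
$[\max(0,t-T),t]$. If $t<T$, extend it by zero to $(t,T]$. Each $q_t$ is
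nonincreasing, is bounded by $3\Gamma$, and satisfies Eq.~(\ref{eq:closed})
on $[0,T]$ with $\ell=T$ and $m=1/10$. The same is then true of
$\bar q=\sup_tq_t$. The argument for Eq.~(\ref{eq:W}) gives
$\int_0^T\bar q\le0.7$. Set $\bar q=0$ beyond $T$.

Define $\tilde\D(u,s)=\J(u,s)-\tilde\K(u)\Lambda(u,s)$, whose values are
traceless. For $u-s\le T$ we use the definition of $q_u$, and for $u-s>T$ we
use $q_u(T)\le\varepsilon_T$. This gives
\begin{equation}
\|\tilde\D(u,s)\|\le\bar q(u-s)+\varepsilon,\qquad
\|\tilde\D(u,0)\|\le\varepsilon ,
\label{eq:Dt}
\end{equation}
the second bound being Theorem~\ref{thm:window}. Variation of constants
gives
\begin{equation}
\Lambda(t,s)-\Phi(t,s)=\int_s^t\Phi(t,u)\,\tilde\D(u,s)\,du .
\label{eq:duhamel}
\end{equation}

\subsubsection*{Stability}

Let $M(x)=\sup_{0\le t-s\le x}\|\Phi(t,s)\|$, which is finite because
$\tilde\K$ is bounded. By Eqs.~(\ref{eq:contr}), (\ref{eq:Dt}) and
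(\ref{eq:duhamel}),
\[
M(x)\le1+0.7\,M(x)+\varepsilon\int_0^xM(y)\,dy .
\]
Gr\"onwall's inequality gives $M(x)\le4e^{4\varepsilon x}$.
Equation~(\ref{eq:duhamel}) at $s=0$ then gives
\[
\|\Lambda(t,0)-\Phi(t,0)\|\le\varepsilon\int_0^tM(y)\,dy
\le e^{4\varepsilon t}-1,
\]
which is Eq.~(\ref{eq:sol1}).

\subsubsection*{Uniformity in time}

Let $A(x)=\sup_s\|\Lambda(s+x,s)\|_0$ and $F(x)=\sup_s\|\Phi(s+x,s)\|_0$.
The function $F$ is continuous and submultiplicative, with $F(0)=1$. Since
$\tilde\D$ has traceless values, Eq.~(\ref{eq:duhamel}) gives
\[
F(x)\le A(x)+\int_0^xF(x-y)\bigl[\bar q(y)+\varepsilon\bigr]dy .
\]
Integrate over $[0,L]$, and use Eq.~(\ref{eq:mix}) and
$0.7+\varepsilon L\le3/4$. The result is $\int_0^LF\le L/2$. Hence
$F(x_0)\le1/2$ for some $x_0\in(0,L]$, and submultiplicativity gives
$\int_0^\infty F\le2\int_0^{x_0}F\le L$. Finally, Eq.~(\ref{eq:duhamel}) at
$s=0$ gives
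\[
\|\rho_t-\tilde\rho_t\|_1\le\varepsilon\int_0^tF(y)\,dy\le\varepsilon L .
\]

\end{document}
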